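# Shortest confidence intervals for sample coverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shortest confidence interval for the coverage of a multinomial sample when the error probability $\alpha$ is small. We construct an interval that has level $1-\alpha$ for every sample size and every population. If $\log(1/\alpha)$ grows faster than a fixed power of $\log n$, then no other such interval is shorter at any population, up to a factor tending to one. This covers moderate and large deviations and requires no assumption on the species probabilities. As applications, we show that the usual upper limit based on Good's estimator is optimal in the moderate range and that the usual lower limit need not be. We also find the best error exponent for point estimation.

## 1. Introduction

Draw $n$ individuals independently from a population $p=(p_k;k\ge1)$ of species, and write $X_k$ for the number drawn from species $k$. Set
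$$
Q_n=\sum_k p_k\,1\{X_k=0\},\qquad F_j=\sum_k 1\{X_k=j\}.
$$
The sample coverage is $1-Q_n$, and $F=(F_j;j\ge1)$ is the *profile* of the sample. The estimator of Good (1953) is $\hat Q_n=F_1/n$.

Esty (1983) and Zhang and Zhang (2009) gave conditions under which $n(\hat Q_n-Q_n)$ is asymptotically normal with variance
$$
b(n)=EF_1\,(1-EF_1/n)+2EF_2 .
$$
Gao (2013) proved moderate deviation principles in order to obtain tests and intervals with exponentially small error. For small $\alpha$, his rate function suggests the interval
$$
\hat Q_n\pm n^{-1}\sqrt{2b(n)\log(1/\alpha)}. \tag{1.1}
$$
Finite-sample deviation bounds are due to McAllester and Schapire (2000), McAllester and Ortiz (2003) and Ben-Hamou, Boucheron and Ohannessian (2017). Lladser, Gouet and Reeder (2011) obtained exact intervals under a sequential design. Eriksson (2026) gave intervals for the related unseen species problem.

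Optimality has been studied on the scale of the variance. Esty (1986) compared $\hat Q_n$ with the best estimator for equally likely species, and Zhang (2005) proved its efficiency in Poisson mixture models. After the bounds of Rajaraman, Thangaraj and Suresh (2017) and Acharya et al. (2018), Yi and You (2026) showed that $\hat Q_n$ is asymptotically minimax under squared error. They also showed that it can be improved when the population is known to be nearly uniform.

These results do not say how short a valid interval can be at a given population. We answer this question, with the sharp constant, whenever $\log(1/\alpha)$ exceeds a power of $\log n$. One interval turns out to be shortest at all populations simultaneously. The statement is in the spirit of the optimality theorem of Hoeffding (1965) for a fixed alphabet; see Shekhar and Ramdas (2026) and Ming et al. (2026) for intervals for a mean. Here the alphabet is unknown and unbounded, and the target is random.

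The proof uses the duality of mixture likelihoods [Lindsay (1983)]. It also adapts the relaxation and rounding method for profile maximum likelihood of Charikar, Shiragur and Sidford (2019) and Anari et al. (2020). Discarding large frequencies is familiar from Hao and Orlitsky (2019). The main new step is to show that frequencies above a power of $\log n$ can change the relevant likelihood bound only by a power of $\log n$.

Section 2 contains the results, applications and examples. Section 3 contains the proofs, except for three technical lemmas that are proved in the Appendix.

## 2. Main results and their applications

### 2.1. Main results

A *confidence interval* is a closed interval $\mathcal C\subset[0,1]$, possibly empty, that depends on $F$ and on independent randomization. Thus it ignores the names of the species. It is *$\alpha$-honest* if $P_p(Q_n\notin\mathcal C)\le\alpha$ for every population $p$. Throughout, $n\ge3$ and
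$$
\ell=\lceil\log n\rceil,\qquad L=\ell^{12},\qquad x=\log(1/\alpha).
$$

For $t>-1$, let $\mathcal W_t$ be the set of nonnegative sequences $w$ such that
$$
\sum_{j\ge1}w_j\frac{\theta^j}{j!}\le e^{\theta}-e^{-t\theta}\qquad\text{for all }\theta>0. \tag{2.1}
$$
For a profile $f$, put $|f|=\sum_j jf_j$ and
$$
\Lambda_f(t)=\sup_{w\in\mathcal W_t}\sum_j f_j\log w_j ,
$$
with $0\log0=0$. For $t\ge0$, let $\Lambda_f^L(t)$ be the same supremum restricted to sequences with $w_j=1$ for all $j>L$. This is a concave maximization in $L$ variables. For $q\in[0,1]$, define
$$
J^+(q)=\sup_{0\le s<1}\Big\{\sum_jF_j\log(1-s^j)-n\log(1-sq)\Big\},
$$
$$
J^-(q)=\sup_{t\ge0}\big\{\Lambda_F^L(t)-n\log(1+tq)\big\}.
$$
Both functions are nonnegative and convex. The first is nondecreasing and the second is nonincreasing. Our interval is
$$
I_\alpha=\{q\in[0,1]:\hat J(q)\le y_\alpha\},\qquad \hat J=\max(J^+,J^-),\qquad y_\alpha=x+(L+2)\log(n+1).
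$$
Equivalently, $I_\alpha=[q^-,q^+]$, where
$$
q^+=\inf_{0<s<1}\frac1s\bigg[1-\Big(e^{-y_\alpha}\prod_j(1-s^j)^{F_j}\Big)^{1/n}\bigg],\qquad
q^-=\sup_{t>0}\frac{e^{(\Lambda^L_F(t)-y_\alpha)/n}-1}{t}.
$$

**Theorem 2.1 (Shortest honest interval).**

(i) *For every $n\ge3$ and $\alpha\in(0,1)$, the interval $I_\alpha$ is $\alpha$-honest.*

(ii) *There is an absolute constant $C_0$ with the following property. Suppose that*
$$
\eta:=C_0\Big(\frac1\ell+\frac{\ell^{25}}{\log(1/\alpha)}\Big)<1 .
$$
*Then for every $\alpha$-honest interval $\mathcal C$ and every population $p$, with $P_p$-probability at least $1-4/n$,*
$$
\eta Q_n+(1-\eta)I_\alpha\subset\mathcal C+[-n^{-2},n^{-2}]
\qquad\text{and}\qquad |\mathcal C|\ge(1-2\eta)|I_\alpha| .
$$

Thus, if $\log(1/\alpha)/(\log n)^{25}\to\infty$, every honest interval essentially contains $I_\alpha$, uniformly over all populations. The competitor $\mathcal C$ may be designed with knowledge of the population at which the comparison is made.

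**Remark 2.1.** For $|t|<1$, the weights $w_j=1-(-t)^j$ give equality in (2.1). They are one plus the coefficients of the estimator of Good and Toulmin (1956). The endpoint $q^+$ uses them with $t=-s$. A similar series in the expected counts appears in Ben-Hamou, Boucheron and Ohannessian (2017).

**Remark 2.2.** Part (ii) says nothing about a fixed level such as $\alpha=0.05$. Its content is asymptotic, and we have not tried to minimize the exponents 12 and 25.

### 2.2. Application to Good's estimator and to point estimation

In the next theorem, $p$ and $\alpha$ may depend on $n$.

**Theorem 2.2 (Moderate deviations).** *Suppose that*
$$
\limsup_{n\to\infty}\frac{EF_1}{n}<1,\qquad \frac{x}{\ell^{25}}\to\infty,\qquad \frac{x\ell^2}{b(n)}\to0, \tag{2.2}
$$
*and put $r=\sqrt{2b(n)x}$. Then*
$$
q^+=\hat Q_n+(1+o_P(1))\frac rn,\qquad q^-\ge\hat Q_n-(1+o_P(1))\frac rn .
$$
*Every sequence of $\alpha$-honest intervals satisfies $\max\mathcal C\ge\hat Q_n+(1-o_P(1))r/n$.*

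So the upper limit in (1.1) cannot be improved at any population satisfying (2.2). Section 2.3 shows that the lower limit behaves differently.

For point estimation, define
$$
J_n(f,q)=\sup_{t>-1}\{\Lambda_f(t)-n\log(1+tq)\},\qquad |f|\le n,
$$
and write $J(f,q)=J_{|f|}(f,q)$.

**Theorem 2.3 (Optimal error exponent).** *For $0<\varepsilon<1/2$,*
$$
\lim_{n\to\infty}-\frac1n\log\inf_T\sup_pP_p(|T-Q_n|>\varepsilon)
=\mathcal E(\varepsilon):=\inf\frac{\max\{J(f,q),J(f,q')\}}{|f|}.
$$
*On the left, $T$ ranges over all estimators, including those that use the names of the species. On the right, $f$ ranges over nonzero profiles, and $0<q<q'<1$ with $q'-q>2\varepsilon$. The exponent is attained by the midpoint of $\{q:J_n(F,q)<n\mathcal E(\varepsilon)\}$, defined arbitrarily if this set is empty.*

### 2.3. Examples

In both examples, $x$ satisfies (2.2). The claims are proved in Section 3.4.

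**Example 2.1 (Equally likely species).** Let $p$ be uniform on $N$ species, with $n/N\to\theta\in(0,\infty)$. Then
$$
q^-\ge\hat Q_n-(\sqrt\omega+o_P(1))\frac rn,\qquad
\omega=1-\frac{\theta^2}{(\theta^2+8\theta+6)(1+\theta-e^{-\theta})}<1 .
$$
Hence (1.1) is too long by a constant factor at these populations, even though $I_\alpha$ is honest for all populations.

**Example 2.2 (Power laws).** Let $p$ be fixed, with $p_k\sim ak^{-1/\sigma}$ and $0<\sigma<1$. Then $q^-=\hat Q_n-(1+o_P(1))r/n$. Hence every honest interval has length at least $(2-o_P(1))r/n$, and (1.1) is optimal.

## 3. Proofs of main results

The idea is that $e^{-J_n(f,q)}$ is nearly the largest probability that any population gives to the event $\{F=f,\ Q_n\approx q\}$. The upper bound on this probability yields honesty. The lower bound forces every honest interval to contain the points where $J_n$ is small.

Both bounds lose a factor that grows with the number of distinct frequencies, and that number can be of order $\sqrt n$. We therefore apply the lower bound only to the rare species and leave the common ones intact. We then compare the resulting function with $\hat J$.

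Write $\pi_j(\theta)=e^{-\theta}\theta^j/j!$, and recall that $\pi_j(j)\ge1/(e\sqrt j)$. Taking $\theta=j$ in (2.1) gives $w_j\le e\sqrt j\le e^j$, so
$$
\Lambda_f(t)\le|f|. \tag{3.1}
$$
Consequently $J_n(f,\cdot)$ is finite on $[0,1)$. It is also convex, lower semicontinuous and nonnegative. The letter $C$ denotes absolute constants. From Lemma 3.4 on, $n$ is assumed to be large.

### 3.1. Exponential inequalities and the proof of Theorem 2.1(i)

**Lemma 3.1.** *If $t>-1$, $w\in\mathcal W_t$ and $q\in[0,1]$, then*
$$
E\Big[\prod_jw_j^{F_j};\ tQ_n\le tq\Big]\le e\sqrt n\,(1+tq)^n .
$$

*Proof.* Take a sample of Poisson size with mean $\lambda$, so that the counts are independent. Attach to species $k$ the factor $w_{X_k}$ if $X_k\ge1$, and the factor $e^{-t\lambda p_k}$ if $X_k=0$. By (2.1), each factor has mean at most one. By Fatou's lemma, so does their product. Restricting to samples of size $n$ gives
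$$
\pi_n(\lambda)\,E\Big[e^{-t\lambda Q_n}\prod_jw_j^{F_j}\Big]\le1 .
$$
Choose $\lambda=n/(1+tq)$, for which $\pi_n(\lambda)e^{-t\lambda q}=\pi_n(n)(1+tq)^{-n}$. ∎

Fix the values of $F_1,\dots,F_L$. The set $\{q:J^-(q)>y\}$ is an initial segment of $[0,1]$. For each $q$ in it, Lemma 3.1 bounds the joint probability of these values and of $\{Q_n\le q\}$ by $e\sqrt n\,e^{-y}$. Let $q$ increase to the end of the segment, and sum over the values of $F_1,\dots,F_L$. This gives
$$
P(J^-(Q_n)>y)\le e\sqrt n\,(n+1)^Le^{-y}. \tag{3.2}
$$
The same argument, applied separately to $t\ge0$ and $t<0$, gives
$$
P(F=f,\ J_n(f,Q_n)>y)\le2e\sqrt n\,e^{-y}. \tag{3.3}
$$

**Lemma 3.2.** $E\exp\{J^+(Q_n)\}\le n$.

*Proof.* For $0\le m<n$, let $U_m$ be the fraction of subsamples of size $n-m$ that contain every observed species. By exchangeability,
$$
E[U_m(1-Q_n)^{-m}]=E\big[(1-Q_{n-m})^{-m}\,1\{\text{the last $m$ draws bring no new species}\}\big]=1 .
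$$
Delete each observation independently with probability $s$. Computing in two ways the probability that no species is lost, we get
$$
\prod_j(1-s^j)^{F_j}=\sum_{m<n}\binom nms^m(1-s)^{n-m}U_m .
$$
The binomial theorem gives $\binom nm(s(1-Q_n))^m(1-s)^{n-m}\le(1-sQ_n)^n$. Hence $\exp\{J^+(Q_n)\}\le\sum_{m<n}U_m(1-Q_n)^{-m}$. ∎

By (3.2) and Lemma 3.2,
$$
P(\hat J(Q_n)>y)\le(n+1)^{L+2}e^{-y}. \tag{3.4}
$$
Taking $y=y_\alpha$ proves Theorem 2.1(i). ∎

### 3.2. Duality and typical samples

For $a,b\ge0$, put
$$
d(a,b)=a\log(a/b)-a+b=\sup_{w\ge0}\{a\log w-b(w-1)\},\qquad H(a,b)=(\sqrt a-\sqrt b)^2 .
$$
We use the elementary bounds
$$
H(a,b)\le d(a,b)\le C(1+\log^+(a/b))H(a,b),\qquad d(a,b)\ge b/2-a. \tag{3.5}
$$
For a measure $G'$ on $(0,\infty)$ with $\int\theta\,dG'<\infty$, write
$$
g_j=\int\pi_j\,dG',\qquad N_t(G')=\int e^{-\theta}(1-e^{-t\theta})\,dG'(\theta).
$$

**Lemma 3.3.**

(a) *For $t>-1$, $\ \Lambda_f(t)\le\sum_{j\ge1}d(f_j,g_j)+N_t(G')$.*

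(b) *For $t\ge0$, $\ \Lambda_f^L(t)=\inf_{G'}\{\sum_{j\le L}d(f_j,g_j)+N_t(G')\}$. Finitely supported measures suffice in the infimum.*

(c) *For $0\le s<1$, $\ \Lambda_f(-s)\le\sum_jf_j\log(1-s^j)+\Lambda_f(0)$.*

*Proof.* Integrating (2.1) against $e^{-\theta}dG'$ gives $\sum_jg_j(w_j-1)\le N_t(G')$. Together with the variational formula for $d$, this proves (a) and the inequality "$\le$" in (b).

For the reverse inequality, consider the closed convex cone in $[0,\infty)^{L+1}$ generated by the vectors
$$
(\pi_1(\theta),\dots,\pi_L(\theta),N_t(\delta_\theta)),\qquad\theta>0 .
$$
On this cone, the function $\sum_{j\le L}d(f_j,g_j)+\gamma$ is continuous with values in $[0,\infty]$ and has compact level sets. Let $(g,\gamma)$ be a minimizer. Set $w_j=f_j/g_j$ for $j\le L$, with $w_j=0$ if $f_j=0$, and set $w_j=1$ for $j>L$.

The derivative at the minimizer along each generator is nonnegative, which is exactly (2.1). The derivative under scaling vanishes, so $\sum_{j\le L}(g_j-f_j)+\gamma=0$. The minimum therefore equals $\sum_jf_j\log w_j\le\Lambda_f^L(t)$.

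For (c), let $w\in\mathcal W_{-s}$. Then
$$
\sum_{j\ge1}\frac{w_j}{1-s^j}\frac{\theta^j}{j!}
=\sum_{i\ge0}\sum_{j\ge1}w_j\frac{(s^i\theta)^j}{j!}
\le\sum_{i\ge0}\big(e^{s^i\theta}-e^{s^{i+1}\theta}\big)=e^\theta-1 .
$$
Thus $(w_j/(1-s^j))_j\in\mathcal W_0$. ∎

Call species $k$ *rare* if $0<np_k\le2L$, and *common* if $np_k>2L$. Let $F^*$ be the profile of the rare species, and put
$$
G=\sum_{k\text{ rare}}\delta_{np_k},\qquad \varphi_j=\int\pi_j\,dG .
$$
Let $\Omega$ be the event that every rare species appears at most $4L$ times, every common species appears more than $L$ times, and
$$
\sum_{j\ge1}d(F_j^*,\varphi_j)\le5\ell^{13}. \tag{3.6}
$$
On $\Omega$ we have $F^*_j=F_j$ for $j\le L$.

**Lemma 3.4.** $P(\Omega)\ge1-1/n$.

*Proof.* By Chernoff's bounds, a rare species satisfies
$$
P(X_k>4L)\le np_k\,P(\mathrm{Bin}(n-1,p_k)\ge4L)\le np_ke^{-2L/3}.
$$
Each of the at most $n$ common species satisfies $P(X_k\le L)\le e^{-L/4}$.

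Under Poisson sampling with mean $n$, we have $E\prod_jw_j^{F_j^*}\le\exp\sum_j\varphi_j(w_j-1)$. Taking $w_j=f_j/\varphi_j$ and conditioning on the sample size gives
$$
P(F^*=f)\le e\sqrt n\,\exp\Big\{-\sum_jd(f_j,\varphi_j)\Big\}.
$$
Sum this over the profiles supported in $[1,4L]$ that violate (3.6). There are at most $(n+1)^{4L}$ of them. ∎

### 3.3. The proof of Theorem 2.1(ii)

The first lemma is a converse to (3.3). It is proved in Appendix A.

**Lemma 3.5.** *Let $f$ have at most $D$ nonzero entries, where $D\ge1$. Suppose $|f|=n-m$ with $m\ge0$, and let $q\in[0,1]$. There is a finite population with one marked species, of probability zero if $m=0$, under which the following event has probability at least $\exp\{-J_n(f,q)-CD^2\ell\}$: the marked species appears $m$ times, the other species have profile $f$, and $|Q_n-q|\le n^{-2}$.*

**Lemma 3.6.** *There is an absolute constant $C_1$ such that the following holds for every $\alpha$-honest $\mathcal C$ and every $p$. With probability at least $1-3/n$, the event $\Omega$ occurs and*
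$$
\{q:J_n(F^*,q)\le x-C_1\ell^{25}\}\subset\mathcal C+[-n^{-2},n^{-2}].
$$

*Proof.* Fix a possible value $f$ of $F^*$ supported in $[1,4L]$, and put $m=n-|f|$. The set on the left is a closed interval. If it is nonempty, let $q$ be one of its endpoints.

Take the population of Lemma 3.5, with $D=4L$. Split its marked species into the common species of $p$, in proportion to their probabilities under $p$. Call the resulting population $p'$, and let $\mathcal A$ be the event of Lemma 3.5 for the population before splitting. For $C_1$ large, $P_{p'}(\mathcal A)\ge n\alpha$.

The counts of the common species have the same multinomial law under $P_{p'}(\cdot\mid\mathcal A)$ as under $P_p(\cdot\mid F^*=f)$. In both cases, $F$ is $f$ plus the profile of these counts.

Let $\mathcal B$ be the event that all common species are observed and $\mathcal C$ misses $[q-n^{-2},q+n^{-2}]$. Under $p'$, the event $\mathcal A\cap\mathcal B$ implies $Q_n\notin\mathcal C$. Therefore
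$$
P_p(\mathcal B\mid F^*=f)=P_{p'}(\mathcal B\mid\mathcal A)\le\frac{\alpha}{P_{p'}(\mathcal A)}\le\frac1n .
$$
Apply this to both endpoints, average over $f$, and use Lemma 3.4. ∎

The next two lemmas compare $J_n(F^*,\cdot)$ with the observable function $\hat J$. They are proved in Appendices B and C.

**Lemma 3.7.** *On $\Omega$, for all $q\in[0,1]$ and $0\le s<1$,*
$$
\sum_jF_j^*\log(1-s^j)-n\log(1-sq)\le(1+1/\ell)J^+(q)+C .
$$

**Lemma 3.8.** *On $\Omega$, $\ \Lambda_{F^*}(t)\le\Lambda_F^L(t)+C\ell^{15}$ for all $t\ge0$.*

*Proof of Theorem 2.1(ii).* If $C_0$ is large, then $\eta<1$ forces $n$ to be large. On $\Omega$, Lemma 3.3(a) and (3.6) give $\Lambda_{F^*}(0)\le5\ell^{13}$. Use Lemmas 3.3(c) and 3.7 for $t<0$, and Lemma 3.8 for $t\ge0$. We obtain
$$
J_n(F^*,q)\le(1+1/\ell)\hat J(q)+C\ell^{15}\qquad\text{for all }q\in[0,1]. \tag{3.7}
$$
Put $y_0=(L+3)\log(n+1)$. By (3.4), with probability at least $1-4/n$, the conclusion of Lemma 3.6 holds and $\hat J(Q_n)\le y_0$. We work on this event.

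Let $q\in I_\alpha$ and $q'=\eta Q_n+(1-\eta)q$. Convexity gives $\hat J(q')\le(1-\eta)x+y_0$. By (3.7),
$$
J_n(F^*,q')\le x-(\eta-1/\ell)x+C\ell^{15}\le x-C_1\ell^{25},
$$
provided $C_0$ is large enough. Lemma 3.6 now gives the inclusion.

To compare lengths, let $q=(1-\frac1{2n})Q_n+\frac u{2n}$ with $u\in[0,1]$. Then $1+tq\ge(1-\frac1{2n})(1+tQ_n)$ for all $t>-1$, so $\hat J(q)\le y_0+1\le y_\alpha$. Hence $|I_\alpha|\ge1/(2n)$, and
$$
|\mathcal C|\ge(1-\eta)|I_\alpha|-2n^{-2}\ge(1-\eta-4/n)|I_\alpha|\ge(1-2\eta)|I_\alpha|.\qquad∎
$$

### 3.4. Proofs of Theorem 2.2 and of the examples

Write $b=b(n)$ and $\tau=\sqrt{2x/b}$. Then $r=\tau b$, $\tau r=2x$, $\tau\ell\to0$ and $y_\alpha\sim x$. We work on $\Omega$.

The total variation distance between $\mathrm{Bin}(n,p_k)$ and $\mathrm{Poisson}(np_k)$ is at most $p_k$ [Barbour and Hall (1984)]. Hence $EF_j=\varphi_j+O(1)$ for $j=1,2$. By (2.2), (3.5) and (3.6),
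$$
\varphi_1+\varphi_2=O(b),\qquad F_j=\varphi_j+o(r)\quad(j=1,2).
$$

*Proof of Theorem 2.2.* Let $s=O(\tau)$. Splitting the sum at $np_k=4\ell$ gives
$$
\sum_{j\ge3}\varphi_js^j\le\sum_k(snp_k)^3e^{-(1-s)np_k}=O(s^3\ell b)=o(x).
$$
Since $F_j\le2\varphi_j+2d(F_j,\varphi_j)$ for $j\le L$, we also have $\sum_{j\ge3}F_js^j=o(x)$.

Fix $c>0$ and let $q=(F_1+cr)/n$. For $s=c'\tau$, Taylor's formula gives, uniformly for bounded $c'\ge0$,
$$
\sum_jF_j\log(1-s^j)-n\log(1-sq)=scr-\frac{s^2}2(F_1+2F_2-nq^2)+o(x)=(2cc'-c'^2+o(1))x .
$$
The left side is unimodal in $s$, because it is concave in $s/(1-sq)$; see (B.1). So $J^+(q)=(c^2+o(1))x$, which proves the claim on $q^+$.

Next let $q=(F_1-cr)/n$. There is nothing to prove if $q<0$. Take $t=c\tau$ and $w=(1+t,1-t^2,1,1,\dots)$. This sequence belongs to $\mathcal W_t$, because $t\theta-t^2\theta^2/2\le1-e^{-t\theta}$. The same expansion gives $J^-(q)\ge(c^2+o(1))x$, which proves the claim on $q^-$.

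Finally, $\hat J(Q_n)\le y_0=o(x)$ with probability tending to one. Since $c>0$ was arbitrary, $Q_n-\hat Q_n=o_P(r/n)$. The last assertion now follows from Theorem 2.1(ii). ∎

*Proof for Example 2.1.* Write $\theta$ for $n/N$, and put
$$
\gamma=\frac1{\theta^2+8\theta+6},\qquad(u_1,u_2,u_3)=(1-\gamma\theta^2,\ 4\gamma\theta,\ -6\gamma).
$$
For small $t>0$, take $w=(1+tu_1,\ 1+tu_2-t^2,\ 1+tu_3,\ 1,1,\dots)$. For all $z>0$,
$$
\sum_j(w_j-1)\frac{z^j}{j!}=tz-\frac{t^2z^2}2-t\gamma z(z-\theta)^2\le1-e^{-tz},
$$
so $w\in\mathcal W_t$. Direct calculation gives
$$
\sum_ju_j\varphi_j=\varphi_1,\qquad\sum_ju_j^2\varphi_j=(1-\gamma\theta^2)\varphi_1,\qquad b\sim(1+\theta-e^{-\theta})\varphi_1 .
$$
Also $F_3=\varphi_3+o(r)$. For $q=(F_1-cr)/n$ and $t=O(\tau)$, it follows that
$$
J^-(q)\ge tcr-t^2\omega b/2+o(x).
$$
The choice $t=c\tau/\omega$ gives $J^-(q)\ge(c^2/\omega+o(1))x$. ∎

*Proof for Example 2.2.* The measures $n^{-\sigma}G$ converge vaguely on $(0,\infty)$ to $\bar G(d\theta)=\sigma a^\sigma\theta^{-1-\sigma}d\theta$. Moreover,
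$$
n^{-\sigma}\varphi_j\to\bar\varphi_j=\int\pi_j\,d\bar G\asymp j^{-1-\sigma},\qquad\sum_k(1-e^{-up_k})=O(u^\sigma);
$$
see Gnedin, Hansen and Pitman (2007). In particular, $b\sim\varphi_1+2\varphi_2\asymp n^\sigma$.

As $\psi$ ranges over continuous functions with compact support in $(0,\infty)$, the sequences $(\int\psi\pi_j\,d\bar G/\bar\varphi_j)_j$ are dense in $L^2(\bar\varphi)$. Indeed, a sequence $u$ orthogonal to all of them has $u_j=O(j)$. The entire function $\sum_ju_j\pi_j$ then vanishes on $(0,\infty)$, so $u=0$.

Given a small $\varepsilon>0$, we can therefore choose $\psi$ approximating $(1,0,0,\dots)$ in this sense. For large $n$, the bounded numbers $\psi_j=\int\psi\pi_j\,dG/\varphi_j$ then satisfy
$$
|\psi_1-1|\le\varepsilon,\qquad\sum_j\varphi_j\psi_j^2\le(1+\varepsilon)\varphi_1 .
$$

Fix $c>0$, let $q=(F_1-cr)/n$, and apply Lemma 3.3(b) with $G'=(1-c\tau\psi)G$. Here $g_j=\varphi_j(1-c\tau\psi_j)$. By (3.6) and the Cauchy–Schwarz inequality,
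$$
\sum_{j\le L}d(F_j,g_j)\le5\ell^{13}+\sum_{j\le L}\Big[c\tau(F_j-\varphi_j)\psi_j+\frac{1+o(1)}2c^2\tau^2F_j\psi_j^2\Big]\le\frac{1+\varepsilon}2c^2\tau^2\varphi_1+o(x).
$$
We also have $N_t(G')\le tg_1-t^2g_2+t^3g_3$, $\ g_1-nq=2c\tau\varphi_2(1+O(\varepsilon))$ and $nq^2=o(b)$. Hence, for $t\le\varepsilon$,
$$
N_t(G')-n\log(1+tq)\le(1+O(\varepsilon))c^2\tau^2\varphi_2 .
$$

It remains to treat $t\ge\varepsilon$. The ratio $N_t(G')/t$ is nonincreasing in $t$, so it is at most $(1-c_1)nq$ for some $c_1=c_1(\varepsilon)>0$. There are three ranges.

- If $tq\le c_1$, this bound gives $N_t(G')\le n\log(1+tq)$.
- If $c_1\le tq\le2$, the same inequality holds because $N_t(G')=O((nt)^\sigma)=o(n)$.
- If $tq>2$, then $\Lambda_F^L(t)\le n\log(1+tq)$ by (3.1).

Altogether, $J^-(q)\le(1+O(\varepsilon))c^2x+o(x)$. With Theorem 2.2, this identifies $q^-$. The claim on lengths follows from Theorem 2.1(ii). ∎

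### 3.5. Proof of Theorem 2.3

By the definition of $\mathcal E(\varepsilon)$, the interval $\{q:J_n(F,q)<n\mathcal E(\varepsilon)\}$ has length at most $2\varepsilon$. So its midpoint can err by more than $\varepsilon$ only if $J_n(F,Q_n)\ge n\mathcal E(\varepsilon)$. There are at most $e^{3\sqrt n}$ profiles of size $n$. By (3.3), the error probability is at most $\exp\{-n\mathcal E(\varepsilon)+O(\sqrt n)\}$, uniformly in $p$.

For the converse, fix $f,q,q'$ as in the theorem. Write $n=k|f|+i$ with $0\le i<|f|$, and let $f'$ be $kf$ with $i$ singletons added. Since $\Lambda_f$ is subadditive in $f$,
$$
J_n(f',q)\le nJ(f,q)/|f|+O(1),
$$
and likewise for $q'$. Apply Lemma 3.5 with $m=0$ to $(f',q)$ and to $(f',q')$. Relabel each of the two populations by a uniformly random permutation of one finite set that contains both supports.

Under either mixture, given $F=f'$ and $Q_n$, the sample is uniformly distributed over the sequences with profile $f'$. For large $n$, no estimate is within $\varepsilon+n^{-2}$ of both $q$ and $q'$. Hence every estimator has worst-case error probability at least
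$$
\tfrac12\exp\big\{-n\max(J(f,q),J(f,q'))/|f|-O(\log n)\big\}.
$$
Let $n\to\infty$ and then optimize over $f,q,q'$. ∎

## Appendix A: Proof of Lemma 3.5

Assume that $J_n(f,q)<\infty$. By convexity, we can move $q$ by at most $n^{-3}$ into $(0,1)$ while increasing $J_n(f,q)$ by at most one. It thus suffices to treat $0<q<1$ with accuracy $n^{-3}$.

**Step 1: a fractional population.** Let $A=\{j:f_j>0\}$. For $\theta>0$ and a probability vector $\nu$ on $A\cup\{0\}$, put
$$
K(\nu,\theta)=\sum_j\nu_j\log\frac{\nu_j}{\pi_j(\theta)}\ge0 .
$$
Let $V(y,y_*,u)$ be the infimum of the cost
$$
\sum_i\mu_iK(\nu_i,\theta_i)+y_*(\beta-1-\log\beta)
$$
over $\beta>0$ and finite families $(\mu_i,\nu_i,\theta_i)$ with $\mu_i>0$, subject to
$$
\sum_i\mu_i\nu_{ij}=y_j\quad(j\in A),\qquad\sum_i\mu_i\theta_i(\nu_{i0}-q)-qy_*\beta=u .
$$
If $m=0$, omit $y_*$ and $\beta$.

The function $V$ is nonnegative, convex and positively homogeneous. It is finite near $(f,m,0)$, since both signs of $u$ can be reached. So it has a linear minorant $\sum_j\lambda_jy_j+\lambda_*y_*-\xi u$ that agrees with it at $(f,m,0)$. Put $\zeta=1-\xi q$.

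Test the minorant on a single pair $(\nu,\theta)$ and maximize over $\nu$. This gives
$$
\sum_{j\in A}e^{\lambda_j}\frac{\theta^j}{j!}\le e^{\zeta\theta}-e^{-\xi\theta}\qquad(\theta>0). \tag{A.1}
$$
If $m>0$, testing it on $\beta$ alone gives $\lambda_*\le\zeta\beta-1-\log\beta$ for all $\beta>0$. Thus $\zeta>0$ and $\lambda_*\le\log\zeta$.

Suppose $A\ne\emptyset$. Then (A.1) forces $\zeta>0$ and $t:=\xi/\zeta>-1$, and we have $\zeta=1/(1+tq)$. The weights $w_j=e^{\lambda_j}\zeta^{-j}$, extended by zero outside $A$, belong to $\mathcal W_t$. Hence
$$
V(f,m,0)\le\sum_jf_j\log w_j+n\log\zeta\le J_n(f,q).
$$
If $A=\emptyset$, then (A.1) gives $\zeta\le1/(1-q)$. So again $V(f,m,0)\le-n\log(1-q)=J_n(f,q)$.

Choose a family for $(f,m,0)$ with cost at most $J_n(f,q)+1$. By Carathéodory's theorem, it may be taken to have at most $D+2$ members. Let $T=\sum_i\mu_i\theta_i+m\beta$. Multiplying $\beta$ and all the $\theta_i$ by $n/T$ preserves the constraints, and changes the cost by $n-T-n\log(n/T)\le0$. So we may assume $T=n$. With $a_{ij}=\mu_i\nu_{ij}$, we then have
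$$
\sum_ia_{i0}\theta_i=nq,\qquad\mu_i\le n/\theta_i .
$$

**Step 2: rounding.** Write $a_{ij}=n_{ij}+\delta_{ij}$ with $n_{ij}=\lfloor a_{ij}\rfloor$. For $j\in A$, the sum $k_j=\sum_i\delta_{ij}$ is an integer and is at most $D+2$. When $k_j>0$, put $\bar\theta_j=\sum_i\delta_{ij}\theta_i/k_j$.

Consider independent Poisson counts for the following species, together with the event $\mathcal A$ that they take the stated values.

- For each $i$, there are $\sum_jn_{ij}$ species of intensity $\theta_i$. Exactly $n_{ij}$ of them have count $j$.
- For each $j\in A$, there are $k_j$ species of intensity $\bar\theta_j+n^{-3}$. All have count $j$.
- One species has intensity $\sum_i\delta_{i0}\theta_i$ and count zero.
- The marked species has intensity $m\beta$ and count $m$.

The total intensity lies in $[n,n+n^{-2}]$. Normalize the intensities to obtain a population. On $\mathcal A$, the total count is $n$, the unmarked profile is $f$, and the unseen intensity is $nq$. So $|Q_n-q|\le n^{-3}$ on $\mathcal A$. Conditioning on the total count being $n$ only increases the probability of $\mathcal A$, so it suffices to bound its Poisson probability.

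Let $M_i$ be the multinomial coefficient of $(n_{ij})_j$. For a nonnegative vector $a$, put $S(a)=\sum_ja_j\log(\|a\|_1/a_j)$. The function $\log k!-k\log k+k$ is nondecreasing in $k$, and lies in $[0,1+\frac12\log k]$ for $k\ge1$. Therefore
$$
\log M_i\ge S((n_{ij})_j)-CD\ell .
$$
Now lower the coordinates from $a_{ij}$ to $n_{ij}$ one at a time, using $\partial S/\partial a_j=\log(\|a\|_1/a_j)$. For $j\in A$, the loss in $S$ is at most $\delta_{ij}\log(n/\theta_i)+1$. For $j=0$, it is at most $\int_0^1\log(1+n/z)\,dz\le C\ell$. Thus
$$
\log M_i\ge\sum_ja_{ij}\log\frac{\mu_i}{a_{ij}}+\sum_{j\in A}\delta_{ij}\log\theta_i-CD\ell. \tag{A.2}
$$
For $j\in A$, the function $\log(\pi_j(\theta)/\theta)$ is concave, and $\pi_j(\theta+n^{-3})\ge e^{-1}n^{-3}\pi_j(\theta)/\theta$. Hence
$$
k_j\log\pi_j(\bar\theta_j+n^{-3})\ge\sum_i\delta_{ij}\big(\log\pi_j(\theta_i)-\log\theta_i\big)-CD\ell. \tag{A.3}
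$$
The marked species contributes $\log\pi_m(m\beta)\ge-m(\beta-1-\log\beta)-C\ell$. The remaining factors of $P(\mathcal A)$ contribute
$$
\sum_{i,j}n_{ij}\log\pi_j(\theta_i)+\sum_i\delta_{i0}\log\pi_0(\theta_i).
$$
When all these terms are added, the terms in $\log\theta_i$ from (A.2) and (A.3) cancel. What remains is at least minus the cost, minus $CD^2\ell$. ∎

## Appendix B: Proof of Lemma 3.7

By continuity in $q$ and monotonicity of $J^+$, we may assume $q<1$. Let $h(s)$ be the left side in the lemma, and let $m=n-|F^*|$. On $\Omega$ there are at most $m/L$ common species, so
$$
h(s)\le J^+(q)+\frac mL\log\frac1{1-s^L}.
$$
In particular, $h(s)\le J^+(q)+1$ for $s\le s_0:=1-\ell^{-2}$.

In the increasing variable $v=s/(1-sq)$,
$$
h=\sum_jF_j^*\log\big((1+vq)^j-v^j\big)+m\log(1+vq). \tag{B.1}
$$
Every term vanishes at $v=0$. Every term is also concave in $v$, because Minkowski's inequality shows that $(c^j-v^j)^{1/j}$ is concave on $\{c\ge v\ge0\}$. The same holds with any profile in place of $F^*$.

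Suppose first that $q\le1/2$. For $s>s_0$,
$$
\frac{v(s)}{v(s_0)}\le\frac{1+\ell^{-2}}{1-\ell^{-2}}\le1+\frac1\ell .
$$
Concavity then gives $h(s)\le(1+1/\ell)(J^+(q)+1)$.

Suppose now that $q>1/2$, and put $s_1=1-(1-q)/n$. For $s>s_1$, we have $h(s)\le h(s_1)+n\log(1+q/n)\le h(s_1)+1$. So it suffices to bound $h$ at a maximizer $s$ over $[0,s_1]$, and we may assume $s>s_0$.

At this point $dh/dv\ge0$, and $z:=1-sq\le3/4$. Each term of (B.1) is at least $v$ times its derivative. Keeping only the contribution of the last term, we get
$$
h(s)\ge h-v\frac{dh}{dv}\ge m(z-1-\log z)\ge\frac m8\log\frac1z .
$$
Since $s\le s_1$, we also have $z\le(n+1)(1-s)$. Therefore
$$
h(s)\le J^+(q)+\frac mL\log\frac{n+1}z\le J^+(q)+\frac{C\ell}Lh(s).
$$
This gives $h(s)\le(1+1/\ell)J^+(q)$. ∎

## Appendix C: Proof of Lemma 3.8

Fix $t\ge0$ and write $f=F^*$. By Lemma 3.3(b) and (3.1), there is a finitely supported $G'$ with
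$$
\sum_{j\le L}d(f_j,g_j)+N_t(G')\le\Lambda_F^L(t)+1\le n+1. \tag{C.1}
$$
The measure $G'$ fits the frequencies up to $L$, while the true measure $G$ fits all frequencies of the rare species. We join the small intensities of $G'$ to the large intensities of $G$, and choose a place where joining them costs little.

**Step 1: tail bounds.** Put $\Pi=\sum_{j=1}^L\pi_j$. By (3.5) and (C.1),
$$
\int\Pi\,d(G+G')\le Cn. \tag{C.2}
$$
Let $\rho=\ell^{-5}$. For integers $i\in[L/4,3L/4]$,
$$
\sum_{0\le j\le i}\pi_j(\theta)\le n^{-2}\Pi(\theta)\quad\text{if }\theta\ge ie^{\rho},\qquad
\sum_{j\ge i}\pi_j(\theta)\le n^{-2}\Pi(\theta)\quad\text{if }\theta\le ie^{-\rho}. \tag{C.3}
$$
Indeed, in the first case $\pi_j/\pi_{j-1}=\theta/j\ge e^{\rho/2}$ for all $j\le i':=\lfloor ie^{\rho/2}\rfloor$. Here $i'\le L$ and $(i'-i)\rho\ge\ell^2/8-1$. Summing a geometric series bounds the left side by $n^{-2}\pi_{i'}$. The second case is proved in the same way with $\lceil ie^{-\rho/2}\rceil$.

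**Step 2: joining the measures.** Put
$$
\kappa=\ell^4,\qquad B=\lceil2\ell^{17/2}\rceil,\qquad R=\lfloor L/(20B)\rfloor\asymp\ell^{7/2}.
$$
For $1\le k\le R$, set
$$
c_k=\lceil L/3\rceil+6Bk,\qquad\varepsilon_k=\sum_{|j-c_k|<3B}d(f_j,g_j).
$$
The windows $\{j:|j-c_k|<3B\}$ are disjoint and lie in $[L/4,3L/4]$.

Fix $k$ and write $c=c_k$. Let $\bar\Phi$ be the standard normal tail function. Define $\chi(\theta)=1$ for $\theta\le c-B$, $\chi(\theta)=0$ for $\theta\ge c+B$, and $\chi(\theta)=\bar\Phi(\kappa\log(\theta/c))$ in between. Since $\kappa B/L\ge2\sqrt\ell$, the function $\chi$ is everywhere within $n^{-2}$ of $\bar\Phi(\kappa\log(\theta/c))$. Set
$$
G''=\chi G'+(1-\chi)G+G_1,\qquad G_1=\sum_{j=1}^{4L}\delta_j,\qquad g''_j=\int\pi_j\,dG''.
$$
The measure $G_1$ adds at least $1/(2e\sqrt L)$ to each $g_j''$ with $j\le4L$, and adds at most $4L$ in total.

By (C.2) and (C.3),
$$
\sum_{0\le j\le c-2B}\int(1-\chi)\pi_j\,d(G+G')+\sum_{j\ge c+2B}\int\chi\pi_j\,d(G+G')\le\frac Cn .
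$$
It follows that $g_j''\ge g_j$ for $j\le c-2B$, that $g''_j\ge\varphi_j$ for $c+2B\le j\le4L$, and that $N_t(G'')\le N_t(G')+C$. Also $d(a,b')\le d(a,b)+b'-b$ whenever $b'\ge b$ or $a=0$. Using (3.6), and $f_j=0$ for $j>4L$, we obtain
$$
\sum_{|j-c|\ge2B}d(f_j,g_j'')+N_t(G'')\le\sum_{j\le c-2B}d(f_j,g_j)+N_t(G')+C\ell^{13}. \tag{C.4}
$$

**Step 3: the cost inside the window.** Fix $j$ with $|j-c|<2B$, and put
$$
e_j=\int\chi\pi_j\,d(G'-G),\qquad\mathcal N_j=\{j+\kappa m:m\in\mathbb Z,\ |m|\le2\ell\}.
$$
The set $\mathcal N_j$ lies in the $k$th window. We claim that
$$
|e_j|\le C\max_{i\in\mathcal N_j}|g_i-\varphi_i|+\frac Cn,\qquad
\max_{i\in\mathcal N_j}(g_i+\varphi_i)\le C(g_j+\varphi_j)+\frac Cn. \tag{C.5}
$$

The entire function $\bar\Phi$ is bounded on the strip $|\operatorname{Im}z|\le2$. So its $i$th Taylor coefficient at any real point is at most $C2^{-i}$ in absolute value. The absolute values of the Taylor coefficients of $\operatorname{arcsinh}$ sum to $\pi/2<2$. Composing the two series gives, for every real $u_0$,
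$$
\bar\Phi(u_0+u)=\sum_{i\ge0}b_i\sinh^iu\quad(|\sinh u|\le1),\qquad\sum_i|b_i|\le C .
$$
Truncate at $i=2\ell$ and expand the powers of $\sinh u=(e^u-e^{-u})/2$. For $|u|\le2/\ell$, this yields
$$
\bar\Phi(u_0+u)=\sum_{|m|\le2\ell}a_me^{mu}+O(n^{-2}),\qquad\sum_m|a_m|\le C .
$$
Take $u_0=\kappa\log(j/c)$ and $u=\kappa\log(\theta/j)$. Then
$$
e^{mu}\pi_j(\theta)=\gamma_m\pi_{j+\kappa m}(\theta),\qquad\gamma_m=\frac{(j+\kappa m)!}{j!\,j^{\kappa m}}\in[1/2,2],
$$
because $(\kappa m)^2/j=O(\ell^{-2})$.

If $|\log(\theta/j)|\le2\rho$, then $|u|\le2/\ell$ and $|mu|\le4$. Otherwise, (C.3) gives $\pi_i(\theta)\le n^{-2}\Pi(\theta)$ for every $i\in\mathcal N_j$. In both cases,
$$
\chi\pi_j=\sum_ma_m\gamma_m\pi_{j+\kappa m}+O(n^{-2}\Pi),\qquad\pi_i\le C\pi_j+n^{-2}\Pi\quad(i\in\mathcal N_j).
$$
Integrating and using (C.2) proves (C.5).

Next we show that
$$
H(\varphi_j,\varphi_j+e_j)\le C+C\sum_{i\in\mathcal N_j}H(\varphi_i,g_i). \tag{C.6}
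$$
If $\varphi_j+g_j\le1$ or $g_j\ge2\varphi_j$, the left side is at most
$$
|e_j|\le\varphi_j+g_j\le1+CH(\varphi_j,g_j).
$$
Otherwise $\varphi_j>1/3$, and (C.5) gives $\varphi_i+g_i\le C\varphi_j$ on $\mathcal N_j$. The left side of (C.6) is at most $e_j^2/\varphi_j$, and $(g_i-\varphi_i)^2\le2(g_i+\varphi_i)H(\varphi_i,g_i)$. So (C.6) follows from the first bound in (C.5).

We have $g_j''=\varphi_j+e_j+\int\pi_j\,dG_1$ and $f_j/g_j''\le n^2$. By (3.5) and the triangle inequality for $\sqrt H$,
$$
d(f_j,g_j'')\le C\ell\Big[H(f_j,\varphi_j)+H(\varphi_j,\varphi_j+e_j)+\int\pi_j\,dG_1\Big].
$$
Each $i$ belongs to at most $4\ell+1$ of the sets $\mathcal N_j$, and $H(\varphi_i,g_i)\le2d(f_i,\varphi_i)+2d(f_i,g_i)$. Summing over $j$ and using (3.6) and (C.6), we get
$$
\sum_{|j-c|<2B}d(f_j,g_j'')\le C_2\ell^2\varepsilon_k+C\ell^{15} \tag{C.7}
$$
for an absolute constant $C_2$.

**Step 4: choice of the window.** We use the hole-filling argument of Widman (1971). Put $T_k=1+\sum_{k'>k}\varepsilon_{k'}$. Suppose that $C_2\ell^2\varepsilon_k>T_k$ for every $k$. Then $T_{k-1}>(1+1/(C_2\ell^2))T_k$ for every $k$, and (C.1) gives
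$$
n+2\ge T_0\ge\Big(1+\frac1{C_2\ell^2}\Big)^{R}.
$$
This is impossible for large $n$, because $R\asymp\ell^{7/2}$.

So there is a $k$ with $C_2\ell^2\varepsilon_k\le T_k$. For this $k$, Lemma 3.3(a), (C.4) and (C.7) give
$$
\Lambda_f(t)\le\sum_{j\le c_k-2B}d(f_j,g_j)+\sum_{k'>k}\varepsilon_{k'}+N_t(G')+C\ell^{15}.
$$
The two sums involve disjoint sets of indices $j\le L$. By (C.1), the right side is at most $\Lambda_F^L(t)+C\ell^{15}$. ∎
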